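\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\Ap}{\mathscr{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Local properties of spaces of Dirichlet series]{Local properties of spaces of Dirichlet series:\\ all exponents and exact intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olsen proved that Chebyshev-type inequalities for a weight govern the local behavior of the associated Hilbert space of Dirichlet series. We determine what becomes of his theorems in $L^p$, $0<p<\infty$, for Bergman spaces defined by products of radial measures on the infinite-dimensional polydisk. The theorems on local embeddings and Carleson measures hold for every $p$. Those on boundary functions and interpolating sequences hold exactly when $p$ is below an explicit critical exponent, which is $7.02\ldots$ for the unweighted Bergman space. For $p=2$ and general weights, we find the exact length of the intervals on which boundary functions can be prescribed. We also show that for $p>2$ the Blaschke condition does not describe the bounded zero sequences of the Dirichlet-Hardy space $\Hp^p$.
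\end{abstract}

\maketitle

\section{Introduction}

Near a bounded piece of the line $\Re s=1/2$, a Dirichlet series with square summable coefficients looks like a general function in the Hardy space of the half-plane $\C_{1/2}=\{\Re s>1/2\}$. This is made precise by the local embedding theorem \cite{HLS}, the boundary function theorem \cite{OSa} and the local interpolation theorem \cite{OSe}. Olsen \cite{Ol} extended these results to the spaces
\[
\Hp_w=\Big\{\sum a_nn^{-s}:\ \sum |a_n|^2/w_n<\infty\Big\},\qquad w_n\ge0 .
\]
He showed that what matters are the lower and upper Chebyshev-type inequalities
\begin{equation}\label{cheb}
x(\log x)^{\kappa-1}\lesssim\sum_{n\le x}w_n\lesssim x(\log x)^{\kappa-1}\qquad(x\to\infty).
\end{equation}
The classical counterpart of $\Hp_w$ is the space $D_\alpha$ on $\C_{1/2}$ with $\alpha=1-\kappa$. It is a Bergman space when $\kappa>1$ and the Hardy space when $\kappa=1$.

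\begin{theo}[Olsen {\cite[Theorems 1, 2 and 4]{Ol}}]
Let $\kappa\ge0$. The upper inequality in \eqref{cheb} is equivalent to a local embedding of $\Hp_w$ into $D_\alpha$. When it holds, the lower inequality is equivalent to the following property of all sufficiently short intervals $I$: every $f\in D_\alpha$ differs from some $F\in\Hp_w$ by a function that continues analytically across $1/2+iI$. If the partial sums are asymptotic to $Cx(\log x)^{\kappa-1}$ with $C>0$, every bounded interval has this property.
\end{theo}

Carleson measures and interpolating sequences are treated in \cite[Theorem 3]{Ol}. Zero sequences were later studied by Seip \cite{Se} and Brevig \cite{Br}.

Much less is known outside Hilbert spaces. For Bayart's spaces $\Hp^p$ \cite{Ba}, the embedding problem \cite[Problem 2.1]{SS} was settled only recently. The negative part follows from work of Harper, and the positive part is due to Chen, Fang, Guo, Hou, Shao and Zhou.

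\begin{theo}[Local embedding theorem for $\Hp^p$ \cite{CF,Ha}]
The inequality $\int_0^1|F(\half+it)|^p\,dt\lesssim\|F\|_{\Hp^p}^p$ holds for all Dirichlet polynomials if and only if $p\ge2$.
\end{theo}

For $p<2$, functions in $\Hp^p$ need not even be locally in the Nevanlinna class \cite{AM}. The Bergman spaces on the infinite-dimensional polydisk, which are among the main examples in \cite{Ol}, also have $L^p$ versions; see \cite[Section 8]{Ol} and \cite{BL,BBH}. For even $p$, their local embedding follows from Olsen's theorem by taking powers. We know of no earlier proof for other $p$.

We show that these Bergman spaces have the local embedding for every $p>0$. The boundary function and interpolation theorems, on the other hand, hold if and only if $p$ is below a finite critical exponent. We also close the gap between short intervals and all intervals in Olsen's theorem, for general weights and all real $\kappa$.

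Several of our tools have earlier sources. Representing measures on the infinite polydisk go back to Cole and Gamelin \cite{CG}. The change of measure in Section 4 is akin to the one used for random cascades \cite{KP}. Truncated exponentials of sums over blocks of primes are familiar from moments of $L$-functions \cite{RS}. Representing evaluations by Euler products in $L^{p'}$, and splitting off the largest prime, is also the starting point of \cite{CF}. Section 7 refines the sampling approach of \cite{Ol,OCS}.

The results are stated in Section 2, together with examples. Section 3 collects estimates for prime sums and constructs Jensen measures. Theorems 1 to 4 are proved in Sections 4 to 7. Section 8 contains the applications to $\Hp^p$ and comments on the hypotheses.

\section{Results}

We write $s=\sigma+it$, reserve the letter $q$ for primes, and denote area measure by $dA$. The notation $a\simeq b$ means $a\lesssim b\lesssim a$. For $\kappa>1$ and $0<p<\infty$, the Bergman space $A^p_\kappa$ consists of the analytic functions on $\C_{1/2}$ with
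\[
\|f\|^p=\int_{\C_{1/2}}|f(s)|^p(\sigma-\half)^{\kappa-2}\,dA(s)<\infty .
\]

\begin{definition}
For each prime $q$, let $m_q$ be a rotation invariant probability measure on the closed unit disk whose support contains the unit circle. Assume that $\inf_q\int\log|z|\,dm_q>-\infty$, and let $m=\prod_q m_q$. For $n=\prod q^{k_q}$ put $z(n)=\prod z_q^{k_q}$. We call
\[
w_n=\Big(\int|z(n)|^2\,dm\Big)^{-1}
\]
a \emph{product weight}. We identify a Dirichlet polynomial $F=\sum a_nn^{-s}$ with $\sum a_nz(n)$, and let $\Ap^p_w$ be the completion of these polynomials in $\|F\|_p=\|F\|_{L^p(m)}$. This space is \emph{locally embedded} in $A^p_\kappa$ if for every bounded interval $I$ there is a constant $C$ such that, for all Dirichlet polynomials,
\begin{equation}\label{emb}
\int_{\Omega}|F(s)|^p(\sigma-\half)^{\kappa-2}\,dA(s)\le C\|F\|_p^p,\qquad \Omega=(\half,\tfrac32]\times I .
\end{equation}
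\end{definition}

Thus $\Ap^2_w=\Hp_w$, and $\Ap^p_w=\Hp^p$ when every $m_q$ is normalized arc length.

\begin{theorem}\label{T1}
Let $w$ be a product weight and $\kappa>1$. The following are equivalent.
\begin{itemize}
\item[(a)] The upper inequality in \eqref{cheb} holds.
\item[(b)] $\Ap^p_w$ is locally embedded in $A^p_\kappa$ for some $p\in(0,\infty)$.
\item[(c)] $\Ap^p_w$ is locally embedded in $A^p_\kappa$ for every $p\in(0,\infty)$, with a constant in \eqref{emb} that does not depend on $p$.
\end{itemize}
\end{theorem}

By Lemma \ref{Lcheb} below, (a) always holds for large $\kappa$. Translations $F(s)\mapsto F(s+\zeta)$ with $\Re\zeta\ge0$ do not increase $\|F\|_p$. Hence every element of $\Ap^p_w$ defines an analytic function on $\C_{1/2}$, bounded by a multiple of $\|F\|_p$ on each smaller half-plane.

The function $(r-1)/\log r$ increases from $1$ to $\infty$ on $(1,\infty)$. So for $\kappa>1$ there is a unique $p_\kappa>2$ with
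\[
\frac{p_\kappa}2-1=\kappa\log\frac{p_\kappa}2 .
\]

\begin{theorem}\label{T2}
Let $w$ be a product weight satisfying both inequalities \eqref{cheb} with $\kappa>1$. Let $0<p<\infty$, and let $I$ be any bounded open interval. The following are equivalent.
\begin{itemize}
\item[(a)] $p<p_\kappa$.
\item[(b)] For every $f\in A^p_\kappa$ there is $F\in\Ap^p_w$ such that $f-F$ continues analytically across $1/2+iI$.
\end{itemize}
\end{theorem}

A positive measure $\mu$ on $\C_{1/2}$ is a Carleson measure for $\Ap^p_w$ or $A^p_\kappa$ if the space maps boundedly into $L^p(\mu)$. A bounded sequence $(s_j)$ is interpolating for the space if the problem $F(s_j)=c_j$ has a solution whenever $\sum|c_j|^p(\sigma_j-\half)^\kappa<\infty$.

\begin{theorem}\label{T3}
Let $w$, $\kappa$ and $p$ be as in Theorem \ref{T2}.
\begin{itemize}
\item[(a)] $\Ap^p_w$ and $A^p_\kappa$ have the same Carleson measures with bounded support.
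\item[(b)] They have the same bounded interpolating sequences if and only if $p<p_\kappa$.
\end{itemize}
\end{theorem}

We now return to $p=2$ and let $w$ be any non-negative sequence. For $\alpha\in\R$, let $D_\alpha$ be the space of functions
\[
f(s)=\int_0^\infty\varphi(\xi)e^{-(s-1/2)\xi}\,d\xi,\qquad \|f\|^2=\int_0^\infty|\varphi(\xi)|^2(1+\xi)^\alpha\,d\xi<\infty .
\]
For $\alpha\le1$ this is the space used in \cite{Ol}, modulo entire functions. We say that a set $\Lambda\subset(0,\infty)$ is \emph{carried by} $w$ if there are $h,\delta>0$ such that its points are at least $3h$ apart and
\[
\sum_{|\log n-\lambda|<h}w_n\ge\delta e^\lambda(1+\lambda)^{-\alpha}\qquad(\lambda\in\Lambda).
\]
Let $\Delta(w)\in[0,\infty]$ be the supremum, over such sets, of the lower density
\[
D^-(\Lambda)=\lim_{R\to\infty}\inf_{\xi>0}\frac{\#(\Lambda\cap[\xi,\xi+R))}R .
\]

\begin{theorem}\label{T4}
Let $\alpha\in\R$, let $w_n\ge0$ satisfy the upper inequality in \eqref{cheb} with $\kappa=1-\alpha$, and let $I$ be a compact interval. The following are equivalent.
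\begin{itemize}
\item[(a)] $|I|<2\pi\Delta(w)$.
\item[(b)] For every $f\in D_\alpha$ there is $F\in\Hp_w$ such that $f-F$ continues analytically to a neighborhood of $1/2+iI$.
\end{itemize}
\end{theorem}

Given the upper inequality, the lower one is equivalent to $\Delta(w)>0$ (see \cite[Lemma 2]{Ol}), and an asymptotic formula gives $\Delta(w)=\infty$. So Theorem \ref{T4} contains Theorems 2 and 4 of \cite{Ol}.

\begin{example}[The standard Bergman spaces]\label{Ex1}
For $\kappa>1$, the measures $dm_q=\frac{\kappa-1}\pi(1-|z|^2)^{\kappa-2}dA$ give the coefficients of $\zeta(s)^\kappa$ as weights, and \eqref{cheb} holds. For area measure, $\kappa=2$ and $p_\kappa=7.02\ldots$. The exponent $p=4$ is subcritical exactly when $\kappa>1/\log2$.
\end{example}

\begin{example}[Powers of the divisor function]
For $\beta>0$, the measures $dm_q=\frac1{\pi\Gamma(\beta)}(\log|z|^{-2})^{\beta-1}dA$ give $w_n=d(n)^\beta$. Theorems \ref{T1} to \ref{T3} apply with $\kappa=2^\beta$.
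\end{example}

\begin{example}[A periodic space]
Let $w_n=n$ if $n$ is a power of $2$, and $w_n=0$ otherwise. Then \eqref{cheb} holds with $\kappa=1$, and $\Delta(w)=1/\log2$. Functions in $\Hp_w$ have period $2\pi i/\log2$, so the pair $\{1,1+2\pi i/\log 2\}$ is not interpolating. Hence \cite[Theorem 3(b)]{Ol}, as stated in the arXiv version, needs a hypothesis beyond \eqref{cheb}.
\end{example}

Our results have two consequences for the Dirichlet-Hardy spaces.

\begin{corollary}\label{Cor}
\textup{(a)} For all $p>0$ and $\kappa>1$, the space $\Hp^p$ is locally embedded in $A^{\kappa p}_\kappa$, that is, $\int_\Omega|F|^{\kappa p}(\sigma-\half)^{\kappa-2}dA\lesssim\|F\|_{\Hp^p}^{\kappa p}$.

\textup{(b)} For every $p>2$ there is a bounded Blaschke sequence in $\C_{1/2}$ on which no non-zero function in $\Hp^p$ vanishes. It can be chosen interpolating for $H^\infty(\C_{1/2})$.
\end{corollary}

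The case $\kappa p=2$, $p\ge1$, of (a) is due to Bayart and Brevig \cite{BB}. Part (b) gives a negative answer to a question left open in \cite[Section 4]{Se} and, for $p>2$, to the question on interpolation in \cite[Section 2]{SS}.

\section{Preliminaries on prime sums and Jensen measures}

In Sections 3 to 6, $w$ is a product weight and $\E$ is integration against $m$, so the $z_q$ are independent. By Jensen's inequality, $1\le w_q\le W$ for some constant $W$. We have $w_{qn}\le Ww_n$, because $\E|z_q|^{2k+2}\ge\E|z_q|^2\,\E|z_q|^{2k}$. The support condition gives $w_{q^k}^{1/k}\to1$ for each $q$. Therefore
\begin{equation}\label{powers}
\sum_q\sum_{k\ge2}w_{q^k}q^{-k}\log q^k<\infty .
\end{equation}
The rotations $T_tg(z)=g((q^{it}z_q)_q)$ preserve $m$.

\subsection{Prime sums}
For an integer $v\ge0$, the primes of \emph{level} $v$ are $\PP_v=\{q:e^{v-1}<\log q\le e^v\}$. Then $\sum_{\PP_v}1/q\simeq1$. A \emph{block} is a finite union of consecutive levels. We write $\E_v$ for the conditional expectation given the variables of level at most $v$. For a finite set $B$ of primes, put
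\[
Z_B=\sum_{q\in B}\frac{w_qz_q}{\sqrt q},\qquad V_B=\sum_{q\in B}\frac{w_q}q,
\]
and let $V(v)=V_{\PP_0\cup\dots\cup\PP_v}$. By \eqref{powers}, the sum of $w_n/n$ over the integers composed of primes from $B$ is $\simeq e^{V_B}$.

\begin{lemma}\label{Lcheb}
Let $\kappa\ge1$. The upper inequality in \eqref{cheb} holds if and only if $V(v)\le\kappa v+O(1)$. If both inequalities hold, then $V(v)=\kappa v+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{powers} and $w_q\le W$, the standard upper bound for non-negative multiplicative functions \cite[Chapter III.3]{Te} applies. It gives
\[
\sum_{n\le x}w_n\lesssim\frac x{\log x}\sum_{n\le x}\frac{w_n}n\lesssim\frac x{\log x}e^{V(v)},\qquad e^{v-1}<\log x\le e^v .
\]
This proves the sufficiency, and shows that the lower inequality implies $V(v)\ge\kappa v-O(1)$. If the upper inequality holds, the Euler product and partial summation give $e^{V(v)}\lesssim\sum_nw_nn^{-1-e^{-v}}\lesssim e^{\kappa v}$.
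\end{proof}

Since $\E|e^{\mu z_q}|^2=1+|\mu|^2/w_q+O(|\mu|^4)$ for bounded $\mu$, we have, for fixed $\lambda\in\C$,
\begin{equation}\label{exp1}
\E e^{2\Re\lambda Z_B}=\exp\Big(|\lambda|^2V_B+O\Big(\sum_{q\in B}q^{-2}\Big)\Big).
\end{equation}
Up to a factor arbitrarily close to $1$, $|Z|$ is the maximum of $\Re(\omega Z)$ over finitely many unimodular $\omega$. So for $\lambda,\eta>0$,
\begin{equation}\label{exp2}
\E e^{2\lambda|Z_B|}\le C_{\lambda,\eta}\,e^{(\lambda^2+\eta)V_B}.
\end{equation}

\subsection{Mean values}
Let $\hat h(\xi)=\int h(t)e^{-it\xi}dt$. The Plancherel--P\'olya inequality says that if $\mu$ gives mass at most $K$ to each unit interval, then $\int|\hat h|^2d\mu\le C_IK\|h\|_2^2$ for $h\in L^2(I)$. Let $\mathcal N_v$ be the set of $n>1$ with all prime factors in $\PP_v$.

\begin{lemma}\label{Lmean}
Let $I$ be a bounded interval and $h\in L^2(I)$. Then
\begin{equation}\label{mv1}
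\sum_{n\in\mathcal N_v}\frac{w_n}n|\hat h(\pm\log n)|^2\lesssim e^{-v}\|h\|_2^2 .
\end{equation}
If $0\le k\le v$ and $I$ is divided into $\lceil e^k\rceil$ equal intervals $J$, then
\begin{equation}\label{mv2}
\sum_{q\in\PP_v}\frac1q|\hat h(\pm\log q)|^2\lesssim\sum_J\Big(\int_J|h|\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $n=qn'$ and use $w_n\le Ww_{n'}$. Chebyshev's bound for the primes shows that the sum of $w_n/n$ over $\mathcal N_v\cap(x,ex]$ is $\lesssim e^{-v}$ for every $x$. This gives \eqref{mv1}. For \eqref{mv2}, apply \eqref{mv1} to $h*\chi$, where $\chi=e^v1_{[0,e^{-v}]}$. We have $|\hat\chi|\ge1/2$ on $[-e^v,e^v]$. The functions $(h1_J)*\chi$ have bounded overlap and $L^2$ norms at most $e^{v/2}\int_J|h|$.
\end{proof}

\subsection{Jensen measures}
Fix a large $q_0$, and let $0<|a|\le q^{-1/2}$. Define probability densities with respect to $m_q$ by
\[
\rho_{q,a}(z)=\begin{cases}1+2\Re\sum_{k\ge1}w_{q^k}(\bar az)^k,&q>q_0,\\[1mm]
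c_q1_{\{|z|>4/5\}}\,(|z|^2-|a|^2)/|z-a|^2,&q\le q_0,\end{cases}
\]
where $1/c_q=m_q(|z|>4/5)$. They are uniformly bounded, and $\E(f\rho_{q,a})=f(a)$ for entire $f$. For $q>q_0$ we have $1/2\le\rho_{q,a}\le3/2$ and $|\log\rho_{q,a}|\lesssim q^{-1/2}$. Taylor expansion and orthogonality give, for these $q$,
\begin{equation}\label{rho}
\begin{split}
\E(\rho_{q,a}\log\rho_{q,a})&=w_q|a|^2+O(q^{-3/2}),\\
\E(\rho_{q,a}\rho_{q,b})&=1+2w_q\Re a\bar b+O(q^{-2}).
\end{split}
\end{equation}

\begin{lemma}\label{Ljensen}
If $q_0$ is large enough, then $\log|f(a)|\le\E(\rho_{q,a}\log|f|)$ for every prime $q$ and every polynomial $f$.
\end{lemma}

\begin{proof}
For $q\le q_0$ this is the Poisson--Jensen inequality on each circle. Let $q>q_0$. It suffices to take $f(z)=z-\zeta$. Put $\tau=|\zeta|$.

Suppose first that $\tau\ge3W|a|$. Expanding $\log|z-\zeta|$ in a Fourier series on each circle gives
\[
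\E(\rho_{q,a}\log|f|)=\E\log\max(|z|,\tau)-\Re\sum_{k\ge1}\frac{w_{q^k}}k\Big(\frac a\zeta\Big)^k\E\min(|z|,\tau)^{2k}.
\]
With $U=\E\log^+(|z|/\tau)$, it follows that
\[
\E(\rho_{q,a}\log|f|)-\log|f(a)|=U+\Re\sum_{k\ge1}\frac{w_{q^k}}k\Big(\frac a\zeta\Big)^k\E(|z|^{2k}-\tau^{2k})_+ .
\]
Since $(|z|^{2k}-\tau^{2k})_+\le2k\log^+(|z|/\tau)$ for $|z|\le1$, this is at least $U(1-2\sum_{k\ge1}3^{-k})=0$.

Now let $\tau<3W|a|$. Then $|f|\le2$ on the disk, so
\[
\E(\rho_{q,a}\log|f/2|)\ge\tfrac32\E\log|f/2|\ge\tfrac32\E\log|z/2|\ge-C
\]
uniformly in $q$. Meanwhile $\log|f(a)|\le\log(4Wq_0^{-1/2})$, which is below $-C$ for large $q_0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The implication (c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Let $B=\PP_0\cup\dots\cup\PP_v$ and $F=\exp(2Z_B/p)$. By \eqref{exp1} and $\sum_{B}(\log q)/q\lesssim e^v$,
\begin{equation}\label{test}
\|F\|_p^p\simeq e^{V(v)},\qquad |F(s)|^p\simeq e^{2V(v)}\quad\text{for }|s-\half|\le2e^{-v}.
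\end{equation}
So \eqref{emb} gives $e^{2V(v)-\kappa v}\lesssim e^{V(v)}$, and Lemma \ref{Lcheb} applies.

(a)$\Rightarrow$(c). Let $F$ be a Dirichlet polynomial in the primes $q\le X$. All products and sums below are restricted to these primes, and no constant depends on $X$. For $s\in\Omega$, write $\eps=\sigma-1/2$, and let $\E^s$ be the expectation with density $\prod_q\rho_{q,q^{-s}}$. Let $\rho_s$ be the product of the factors with $q>q_0$. Fix $\theta\in(1,\kappa)$ and put
\[
\Phi(z)=\int_\Omega\rho_{s}(z)\,\eps^{\theta-2}\,dA(s).
\]
We claim that
\begin{equation}\label{key}
\E^s\log\Phi\le(\kappa-\theta)\log(1/\eps)+C\qquad(s\in\Omega).
\end{equation}
Assume this for the moment. Lemma \ref{Ljensen}, applied in each variable, and the concavity of the logarithm give
\[
\log|F(s)|^p\le\E^s\log|F|^p\le\log\E^s\big(|F|^p/\Phi\big)+\E^s\log\Phi .
\]
Hence $|F(s)|^p\eps^{\kappa-2}\le C\,\E\big(|F|^p\rho_s\eps^{\theta-2}/\Phi\big)$. Integration over $\Omega$ yields \eqref{emb}, with a constant independent of $p$.

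To prove \eqref{key}, fix $s$ and put $u=\lfloor\log(1/\eps)\rfloor$. For a second point $s'\in\Omega$, define $\eps'$ and $u'$ in the same way, and let
\[
c_k(s')=\sum_{q\in\PP_k,\ q>q_0}w_qq^{-s-\overline{s'}} .
\]
Since $|c_k|\lesssim\exp(-(\eps+\eps')e^{k-1})$, the sum of $|c_k|$ over $k>\min(u,u')$ is bounded. Let $v(s')$ be the largest $k\in[1,\min(u,u')]$ with $|c_k(s')|>(u-k+1)^{-2}$, or $0$ if there is none. The sets $\Omega_v=\{s':v(s')=v\}$, $0\le v\le u$, partition $\Omega$.

Let $\rho_s^{v}$ be the product of the factors of $\rho_s$ of level at most $v$. For $s'\in\Omega_v$, independence and \eqref{rho} give
\[
\E^s(\rho_{s'}/\rho_s^v)\lesssim\exp\Big(2\sum_{k>v}|c_k(s')|\Big)\lesssim1,
\]
because each prime of level at most $v$ contributes the factor $1$. The dual form of \eqref{mv1} gives $\int_I|c_v(s')|^2dt'\lesssim e^{-v}$ for each $\eps'$. So every vertical section of $\Omega_v$ has length $\lesssim(u-v+1)^4e^{-v}$. Moreover $\eps'\le e^{-v}$ on $\Omega_v$. Since $\theta>1$, splitting the integral that defines $\Phi$ over the sets $\Omega_v$ gives
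\[
\Phi=\sum_{v=0}^u\rho_s^v\,e^{-\theta v}Y_v,\qquad Y_v\ge0,\quad\E^sY_v\lesssim(u-v+1)^4 .
\]

By \eqref{rho} and Lemma \ref{Lcheb}, $\E^s\log\rho^v_s\le\kappa v+C$. Put $X_v=\log\rho_s^v-\E^s\log\rho_s^v$. Then
\[
\log\Phi\le(\kappa-\theta)u+X_u+C+\log\Sigma,\qquad \Sigma=\sum_{v=0}^ue^{-(\kappa-\theta)(u-v)}e^{X_v-X_u}Y_v .
\]
Under $\E^s$, the difference $X_u-X_v$ is a sum of independent centered terms of size $O(q^{-1/2})$. Hoeffding's lemma therefore gives $\E^se^{2\eta(X_v-X_u)}\le e^{C\eta^2(u-v)}$. For $0<\eta\le1/2$, the Cauchy--Schwarz inequality now gives
\[
\E^s\Sigma^\eta\lesssim\sum_{v=0}^ue^{(C\eta^2-\eta(\kappa-\theta))(u-v)}(u-v+1)^{4\eta}.
\]
This is bounded for a fixed small $\eta$. Since $\E^sX_u=0$ and $\E^s\log\Sigma\le\eta^{-1}\log\E^s\Sigma^\eta$, we obtain \eqref{key}. \qed

\section{Proof of Theorem \ref{T2}}

Put $r=p/2$ and $\gamma=2/p$. By Lemma \ref{Lcheb}, $V_B=\kappa L+O(1)$ for every block $B$ of $L$ levels. When $p>2$, the condition $p<p_\kappa$ reads
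\begin{equation}\label{sub}
\kappa\gamma\log r>1-\gamma .
\end{equation}

\subsection{Peak functions}
Fix a small $\delta\in(0,\gamma)$. For a block $B$ of $L$ levels, with $V=V_B$, put
\[
\phi(Z)=\sum_{d\ge0,\ |d-\gamma V|\le\delta V+1}\frac{(\gamma Z)^d}{d!},\qquad G_B=\frac{\phi(Z_B)}{\phi(V)} .
\]
This Dirichlet polynomial has non-negative coefficients and equals $1$ at $s=1/2$.

\begin{lemma}\label{Lpeak}
We have $\|G_B\|_p^p\le\exp\big(-V+O(e^{-cL}+\sum_Bq^{-2})\big)$ for some $c>0$. If $2<p<p_\kappa$ and $\delta$ is small enough, then also
\[
C^{-L}\le\|G_B\|_2^2\le Ce^{-\gamma V-(1-\gamma+c)L}.
\]
\end{lemma}

\begin{proof}
The upper and lower tails omitted from $e^{\gamma Z}$ are bounded by $\lambda^{-(\gamma\pm\delta)V}e^{\lambda\gamma|Z|}$, for any $\lambda>1$ and $\lambda<1$ respectively. By \eqref{exp2}, their $p$-th moments are
\[
\lesssim\exp\big((\lambda^2+\eta-(2\pm p\delta)\log\lambda)V\big).
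\]
This is $\lesssim e^{(1-c)V}$ for suitable $\lambda$ near $1$ and small $\eta$. The $p$-th moment of $e^{\gamma Z_B}$ is given by \eqref{exp1} with $\lambda=1$. Finally, $e^{-\gamma V}\phi(V)$ is a Poisson probability, and is at least $\max(c,1-Ce^{-cL})$. The first claim follows.

For $\gamma<1$ we have $|\phi(Z)|\lesssim\gamma^{(\gamma-\delta)V/2}e^{\sqrt\gamma|Z|}$. By \eqref{exp2},
\[
\|G_B\|_2^2\lesssim\exp\big((-\gamma-(\gamma-\delta)\log r+\eta)V\big),
\]
and \eqref{sub} gives the upper bound. The Cauchy--Schwarz inequality gives $1=G_B(1/2)^2\lesssim e^V\|G_B\|_2^2$, which is the lower bound.
\end{proof}

Fix a large integer $v_0\ge3$. For $v>v_0$, divide the levels $1,\dots,v-v_0$, starting from the top, into blocks $B_1,\dots,B_\ell$. Here $B_b$ has $b$ levels for $b<\ell$, and $B_\ell$ has between $\ell$ and $2\ell$ levels. Put
\[
G_v=\prod_{b=1}^\ell G_{B_b}=\sum_n\pi_n\sqrt n\,z(n),\qquad\text{so that}\quad\pi_n\ge0,\quad\sum_n\pi_n=1 .
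\]
Since $G_{B_b}$ has degree $O(b)$, all $n$ that occur satisfy $\log n\le C\sum_bbe^{v-v_0-b}$. We choose $v_0$ so that this is at most $e^{v-2}$. By Lemma \ref{Lpeak} and independence,
\begin{equation}\label{Gp}
\|G_v\|_p^p\lesssim e^{-\kappa v}.
\end{equation}

\begin{lemma}\label{Lmoment}
Let $2<p<p_\kappa$, let $a\ge0$ be a function on a bounded interval $I$, and put $M=\int_Ia(t)|T_tG_v|^2dt$. Then for $0\le n\le v$,
\[
\|\E_nM\|_r\lesssim e^{-c(v-n)}K,\qquad K=e^{-(\gamma\kappa+1-\gamma)v}\|a\|_{L^r(I)} .
\]
\end{lemma}

\begin{proof}
Let $n_b$ be the top level of $B_{b+1}$, with $n_\ell=0$. Thus $v-n_b\simeq(b+1)^2$. Put $M_b=\E_{n_b}M$, so that $M_0=M$. Divide $I$ into $\lceil e^{n_b}\rceil$ equal intervals $J$, and let $M_b(J)$ be the contribution of $J$ to $M_b$. By the inequalities of Minkowski and H\"older,
\[
\|M_b(J)\|_r\le\prod_{j\le b}\|G_{B_j}\|_2^2\prod_{j>b}\|G_{B_j}\|_p^2\cdot|J|^{1-\gamma}\|a\|_{L^r(J)} .
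\]
Lemma \ref{Lpeak} therefore gives
\begin{equation}\label{Kb}
K_b:=\Big(\sum_J\|M_b(J)\|_r^r\Big)^{1/r}\le C^{b+1}e^{-c(v-n_b)}K .
\end{equation}

Next we show that
\begin{equation}\label{incr}
\|M_{b-1}-M_b\|_r\le C^b\Big\|\Big(\sum_JM_b(J)^2\Big)^{1/2}\Big\|_r\qquad(1\le b\le\ell).
\end{equation}
We use the following consequence of \cite[Theorem 2]{BBLM}. If $Y$ is a function of independent variables $z_q$, and $\Delta_q$ is the largest change in $Y$ caused by altering $z_q$ alone, then $\|Y-\E Y\|_k\le C_k\|(\sum\Delta_q^2)^{1/2}\|_k$ for $k\ge2$.

Freeze the variables of level at most $n_b$. Then $M_{b-1}=\int_I\tilde a(t)\Psi(Z_t)dt$, where $\tilde a\ge0$ is fixed, $Z_t=T_tZ_{B_b}$ and $\Psi=|\phi/\phi(V)|^2$. Its mean is $M_b$, and $M_b(J)=\|G_{B_b}\|_2^2\int_J\tilde a$. The first two derivatives of $\Psi$ are $O(e^{2|Z|})$, so Taylor's formula gives
\[
\Delta_q\lesssim\frac1{\sqrt q}\Big|\int_I\tilde a(t)\,\partial\Psi(Z_t)q^{it}dt\Big|+\frac1q\int_I\tilde a(t)e^{2|Z_t|}dt .
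\]
Apply \eqref{mv2} to the first term on each level of $B_b$. For the second, use $\sum_{B_b}q^{-2}\lesssim e^{-n_b}$ and the Cauchy--Schwarz inequality. We get
\[
\sum_{q\in B_b}\Delta_q^2\lesssim b\sum_J\Big(\int_J\tilde a(t)e^{2|Z_t|}dt\Big)^2 .
\]
Let $k=\max(r,2)$. By Minkowski's inequality and \eqref{exp2}, the conditional $L^k$ norm of $M_{b-1}-M_b$ is at most $C^b(\sum_J(\int_J\tilde a)^2)^{1/2}$. The lower bound in Lemma \ref{Lpeak} now gives \eqref{incr}.

Put $\vartheta=1$ if $r\le2$, and $\vartheta=r/(2r-2)$ otherwise. Then $\|x\|_{\ell^2}\le\|x\|_{\ell^1}^{1-\vartheta}\|x\|_{\ell^r}^\vartheta$. So \eqref{incr} and H\"older's inequality give $\|M_{b-1}\|_r\le\|M_b\|_r+C^b\|M_b\|_r^{1-\vartheta}K_b^\vartheta$, and hence
\[
\|M_{b-1}\|_r^\vartheta\le\|M_b\|_r^\vartheta+C^bK_b^\vartheta .
\]
As $\|M_\ell\|_r=K_\ell$, summation and \eqref{Kb} yield $\|M_b\|_r\lesssim e^{-c(b+1)^2}K$ with a new $c>0$. This proves the lemma, since $\|\E_nM\|_r\le\|M_b\|_r$ for $n_{b+1}\le n\le n_b$, and $\E_nM=M_0$ for $n\ge n_0$.
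\end{proof}

\subsection{The subcritical case}

\begin{proposition}\label{Plift}
Let $p<p_\kappa$, and let $Q=[\half,\sigma_1]\times I$ be a compact rectangle. There is a bounded linear map $f\mapsto F$ from $A^p_\kappa$ to $\Ap^p_w$ such that $\|f-F\|_{C^k(Q)}\le C_k\|f\|$ for every $k$.
\end{proposition}

\begin{proof}
We use the Littlewood--Paley decomposition of the Bergman space, valid for all $p>0$ (see \cite{RT}). It gives $f=f_*+\sum_{v>v_0}f_v$, linearly in $f$. Here $f_*$ is entire and locally $O(\|f\|)$, the function $f_v$ is a superposition of exponentials $e^{-(s-1/2)\xi}$ with $\xi\in[e^{v-1},e^{v+1}]$, and
\[
\sum_vx_v\lesssim\|f\|^p,\qquad x_v=e^{(1-\kappa)v}\int_\R|f_v(\half+it)|^pdt .
\]
In particular $|f_v(\half+it)|\lesssim e^{\kappa v/p}\|f\|$, by Nikolskii's inequality.

Let $I'$ be the $1$-neighborhood of $I$. Take $\chi\in C_c^\infty(e^{-3},e^2)$ equal to $1$ near $[e^{-2},e]$, and define the Dirichlet polynomials
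\[
F_v=\sum_qz_qC_{v,q},\qquad C_{v,q}=\frac{\chi(e^{-v}\log q)\log q}{2\pi\sqrt q}\int_{I'}f_v(\half+it)\,q^{it}\,T_tG_v\,dt .
\]
We show that $F=\sum_vF_v$ has the required properties.

\emph{The norm of $F$.} Each $q$ occurs for at most five values of $v$, and $C_{v,q}$ depends only on primes smaller than $q$. So any finite sum $\sum F_v$ is a martingale, and both its conditional square function and its largest increment are $\lesssim(\sum_{v,q}|C_{v,q}|^2)^{1/2}$. By Burkholder's inequality \cite[Theorem 21.1]{Bu}, which holds for all $p>0$, and \eqref{mv1},
\[
\Big\|\sum_vF_v\Big\|_p^p\lesssim\E S^r,\qquad S=\sum_vM^{(v)},\quad M^{(v)}=e^v\int_{I'}|f_v(\half+it)\,T_tG_v|^2dt .
\]
It suffices to prove $\E S^r\lesssim\sum x_v$ for finite sums.

Let $p\le2$. The function $t\mapsto f_v(\half+it)T_tG_v$ has exponential type $O(e^v)$. Nikolskii's inequality and \eqref{Gp} give
\[
\E(M^{(v)})^r\lesssim e^v\,\E\int_\R|f_v(\half+it)T_tG_v|^pdt\lesssim x_v ,
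\]
and we may sum, since $r\le1$.

Let $p>2$, and let $S_v$ be the partial sums of $S$. Then
\[
S^r\le r\sum_vM^{(v)}S_v^{r-1}=r\sum_{j\ge0}\sum_vM^{(v)}\big(S_{v-j}^{r-1}-S_{v-j-1}^{r-1}\big).
\]
After taking expectations, we may replace $M^{(v)}$ by $\E_{v-j}M^{(v)}$. This gives $\E S^r\le r\sum_j\E\big(S^{r-1}\max_{v\ge j}\E_{v-j}M^{(v)}\big)$. Lemma \ref{Lmoment} says that $\|\E_{v-j}M^{(v)}\|_r^r\lesssim e^{-crj}x_v$. So H\"older's inequality gives $\|S\|_r\lesssim\sum_je^{-cj}(\sum_vx_v)^{1/r}$, as required.

\emph{The difference $f-F$.} By construction,
\[
F_v(\half+\zeta)=\int_{I'}f_v(\half+it)\,k_v(\zeta-it)\,dt,
\]
where
\[
k_v(\zeta)=\frac1{2\pi}\sum_n\pi_nn^{-\zeta}\sum_q\frac{\log q}q\chi(e^{-v}\log q)q^{-\zeta}.
\]
We compare this with
\[
k_v^0(\zeta)=\frac1{2\pi}\int\mu_v(\xi)e^{-\zeta\xi}d\xi,\qquad\mu_v(\xi)=\sum_n\pi_n\chi\big(e^{-v}(\xi-\log n)\big).
\]
By the prime number theorem with its classical error term, $k_v-k_v^0$ and each of its derivatives are $O(e^{-Nv})$ for every $N$, on bounded subsets of $\Re\zeta\ge0$. Since $\log n\le e^{v-2}$, we have $\mu_v=1$ near $[e^{v-1},e^{v+1}]$. Therefore
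\[
f_v(\half+\zeta)=\int_\R f_v(\half+it)\,k_v^0(\zeta-it)\,dt .
\]
Integration by parts gives $|\partial^jk_v^0(\zeta)|\lesssim e^{(j+1)v}(1+e^v|\zeta|)^{-N}$ for $\Re\zeta\ge0$, which controls the part of this integral outside $I'$. Hence $\|f_v-F_v\|_{C^k(Q)}\le C_ke^{-v}\|f\|$, and we sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, \textup{(a)$\Rightarrow$(b)}]
Apply Proposition \ref{Plift} on a larger interval. Multiply the boundary values of $f-F$ by a smooth cutoff equal to $1$ near $\bar I$, and split the Fourier integral of the product at the origin. This gives $f_1\in D_1$ such that $f-F-f_1$ continues analytically across $1/2+iI$.

The indicator function of the primes, with $\alpha=1$, has $\Delta=\infty$ by the prime number theorem. So Theorem \ref{T4}, whose proof is independent of this section, gives $P=\sum c_qq^{-s}$ with $\sum|c_q|^2<\infty$ such that $f_1-P$ continues analytically across $1/2+iI$. By Khinchin's inequality $P\in\Ap^p_w$. Thus $F+P$ is the desired function.
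\end{proof}

\subsection{The critical and supercritical cases}
Let $F^{[v]}$ be the part of $F$ supported on the integers whose largest prime factor has level $v$. We include the constant term in $F^{[0]}$, and note that $|F^{[0]}|\lesssim\|F\|_2$ on $\C_{1/2}$. The next result also covers $\kappa=1$.

\begin{proposition}\label{Pneg}
Suppose that $V(v)=\kappa v+O(1)$ with $\kappa\ge1$, that $p>2$, and that $\kappa\gamma\log r\le1-\gamma$. For each bounded interval $I$ there are numbers $\eta_v\to0$ such that, for all $\eps\ge0$, $v\ge0$ and Dirichlet polynomials $F$,
\[
\int_I|F^{[v+1]}(\half+\eps+it)|\,dt\le\eta_v\,e^{(\kappa-1)v/p}\exp(-\eps e^v)\|F\|_p .
\]
\end{proposition}

Let $p'=p/(p-1)<2$. A function $g$ of the variables in a block $B$ is \emph{representing} if $\E(Fg)=F(1/2)$ for all Dirichlet polynomials in these variables. Then $\E(F\,T_tg)=F(\half+it)$. We write $\dot g=\partial_tT_tg|_{t=0}$. The basic example is
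\[
g_B=\prod_{q\in B}g_q,\qquad g_q=\rho_{q,a}\exp\big(\gamma w_q(a^2-az_q)\big),\quad a=q^{-1/2}.
\]
For $q>q_0$ we have $|g_q|^{p'}=\rho_{q,a}e^{(p'-1)Y}$, where $Y=\log\rho_{q,a}-2w_qa\Re z_q+2w_qa^2$. Here $Y=O(1/q)$, and $\E(\rho_{q,a}Y)=w_q/q+O(q^{-3/2})$ by \eqref{rho}. This gives the first of the estimates
\begin{equation}\label{gB}
\|g_B\|_{p'}=\exp\Big(\frac{V_B}p+O\Big(\sum_{q\in B}q^{-3/2}\Big)\Big),\qquad\|\dot g_B\|_{p'}\lesssim e^{n}e^{V_B/p},
\end{equation}
where $n$ is the top level of $B$. For the second, write $\dot g_B=g_B\sum X_q\log q$. Here $X_q$ is the angular derivative of $\log g_q$, so it is $O(q^{-1/2})$ and has mean zero. Under the probability measure proportional to $|g_B|^{p'}dm$, the $X_q$ are independent with means $O(1/q)$. Hence $\sum X_q\log q$ has second moment $O(e^{2n})$ under this measure, which proves the estimate.

\begin{lemma}\label{Lsplit}
Under the hypotheses of Proposition \ref{Pneg}, there are $\beta<1$ and $C$ with the following property. For every $\eta>0$ there is an $L$ such that each block $B$ of $L$ levels, with sufficiently large top level $n$, has a representing function $g'+g''$ with
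\begin{gather*}
\|g'\|_{p'}\le\beta e^{V_B/p},\qquad\|\dot g'\|_{p'}\le Ce^ne^{V_B/p},\qquad\|g'\|_2\le C^L,\\
\|g''\|_2\le\eta\,e^{V_B/p}e^{(1/2-1/p)L}.
\end{gather*}
\end{lemma}

\begin{proof}
Put $V=V_B$ and $D=\gamma V-\sqrt V$. Let $\Pi$ be the projection onto the components of homogeneity at least $-D$ under $z\mapsto e^{i\theta}z$. It commutes with $T_t$, and by the theorem of M.~Riesz it is bounded on $L^{p'}$ uniformly in $D$ and $B$. For $0<\tau<1$, put
\[
g'=g_B-\tau\Pi g_B,\qquad g''=\tau\sum_k\frac{w_k}{\sqrt k}\,\overline{z(k)},
\]
where $k$ runs over the products of at most $D$ primes from $B$, repetitions allowed. Both $\tau\Pi g_B$ and $g''$ represent $\tau$ times the value at $1/2$ of the part of $F$ of degree at most $D$. So $g'+g''$ is representing. The bound for $\dot g'$ follows from \eqref{gB}. Also $\|g'\|_2\le\|g_B\|_2\le C^L$, since $\|g_q\|_2^2=1+O(1/q)$.

Rankin's trick and the hypothesis on $p$ give
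\[
\|g''\|_2^2\lesssim\gamma^{-D}e^{\gamma V}\lesssim r^{-\sqrt V}e^{\gamma V}e^{(1-\gamma)L},
\]
which is the required bound when $L$ is large.

It remains to estimate $\|g'\|_{p'}$. For large $L$, a Poisson variable of mean $\gamma V$ is at most $D$ with probability at least $c_1=c_1(p)>0$. Thus
\[
\E\big(e^{\gamma Z_B}(g_B+\tau\Pi g_B)\big)\ge(1+c_1\tau)e^{2V/p}.
\]
As $n\to\infty$, both $\|e^{\gamma Z_B}\|_p$ and $\|g_B\|_{p'}$ are $(1+o(1))e^{V/p}$. Hence $\|g_B+\tau\Pi g_B\|_{p'}\ge(1+c_1\tau-o(1))e^{V/p}$. Clarkson's inequality $\|x+y\|^{p'}+\|x-y\|^{p'}\le2\|x\|^{p'}+2\|y\|^{p'}$ in $L^{p'}$ now gives
\[
\big(e^{-V/p}\|g'\|_{p'}\big)^{p'}\le2+C\tau^{p'}-(1+c_1\tau)^{p'}+o(1).
\]
As $p'>1$, a small $\tau$ depending only on $p$ makes this less than a fixed number below $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pneg}]
Put $N(g)=\|(\int_I|T_tg|^2dt)^{1/2}\|_{p'}$. Let $g$ be representing for the levels at most $v$, and let $|h|\le1$ on $I$. Let $\tilde F$ be obtained from $F$ by replacing $z_q$ with $q^{-\eps}z_q$ on these levels, so that $\|\tilde F\|_p\le\|F\|_p$. Then
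\[
\int_Ih(t)F^{[v+1]}(\half+\eps+it)\,dt=\E\Big(\tilde F\sum_{k\in\mathcal N_{v+1}}\frac{w_k\overline{z(k)}}{k^{1/2+\eps}}\int_Ih(t)k^{-it}\,T_tg\,dt\Big).
\]
In the variables of level $v+1$, we bound the $L^{p'}$ norm of the sum by its $L^2$ norm. By \eqref{mv1}, the right-hand side is then $\lesssim\exp(-\eps e^v)e^{-v/2}N(g)\|F\|_p$. So it is enough to find representing functions with
\[
N(g)=o(N_v),\qquad N_v=e^{\kappa v/p}e^{(1/2-1/p)v}.
\]

If $g^\flat$ depends on the levels at most $n$, and $g^\sharp$ on the higher levels, then
\begin{equation}\label{Nest}
N(g^\flat g^\sharp)\le\|g^\sharp\|_2N(g^\flat)\lesssim\|g^\sharp\|_2\,e^{(1/2-1/p)n}\big(\|g^\flat\|_{p'}+e^{-n}\|\dot g^\flat\|_{p'}\big).
\end{equation}
The first step is Jensen's inequality in the higher variables. For the second, divide $I$ into $\lceil e^n\rceil$ equal intervals $J$. As $p'<2$, we have $N(g^\flat)^{p'}\le\sum_J|J|^{p'/2}\E\sup_J|T_tg^\flat|^{p'}$. The supremum is at most the value at one point of $J$ plus $\int_J|T_t\dot g^\flat|\,dt$.

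Fix an integer $j$. Choose $L_1,\dots,L_j$ in turn from Lemma \ref{Lsplit}, taking $\eta=j^{-2}C^{-(L_1+\dots+L_{i-1})}$ at step $i$. For large $v$, cut off successive blocks of $L_1,\dots,L_j$ levels, going down from level $v$. Let $g_i'+g_i''$ be their representing functions, and let $R_i$ be the union of all levels below the $i$-th block. By telescoping,
\[
g=g_1'\cdots g_j'\,g_{R_j}+\sum_{i=1}^jg_1'\cdots g_{i-1}'\,g_i''\,g_{R_i}
\]
is representing. For the first term, use \eqref{Nest} with $n=v$ and $g^\sharp=1$. The derivative bounds for the factors add up to a geometric series, so we get $O(\beta^{j-1}N_v)$. For the $i$-th term of the sum, take $g^\flat=g_{R_i}$ and use \eqref{gB}. This gives $O(j^{-2}N_v)$. The implied constants do not depend on $j$. Thus $N(g)\lesssim(\beta^{j-1}+1/j)N_v$ for all large $v$, and $j$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, \textup{(b)$\Rightarrow$(a)}]
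Let $p\ge p_\kappa$. Since $\kappa>1$, summing Proposition \ref{Pneg} over $v$ gives, for every bounded interval $J$,
\begin{equation}\label{little}
\Theta(\eps):=\sup_{\|F\|_p\le1}\int_J|F(\half+\eps+it)|\,dt=o\big(\eps^{(1-\kappa)/p}\big)\qquad(\eps\to0).
\end{equation}
Suppose that (b) holds, and let $J\subset I$ be compact and of positive length. By the Banach--Steinhaus theorem, $\int_J|f(\half+\eps+it)|\,dt\lesssim(1+\Theta(\eps))\|f\|$ for all $f\in A^p_\kappa$ and $\eps\le1$. This is false for the functions $\eps^{(1-\kappa)/p}s^{-1}e^{-(s-1/2)/\eps}$, whose norms are bounded.
\end{proof}

\section{Proof of Theorem \ref{T3}}

By Theorem \ref{T1} and translation invariance, $F\mapsto F(s)/s^N$ maps $\Ap^p_w$ boundedly into $A^p_\kappa$ when $N$ is large. So Carleson measures with bounded support pass from $A^p_\kappa$ to $\Ap^p_w$, and bounded interpolating sequences pass from $\Ap^p_w$ to $A^p_\kappa$. It remains to consider the converses. For the classical facts on Bergman spaces used below, see \cite{DS}.

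(a) Let $\mu$ be a Carleson measure for $\Ap^p_w$ with bounded support. Test it on the constant $1$ and on the vertical translates of the functions in \eqref{test}. This shows that every square of side $\ell$ based on the line $\sigma=1/2$ has measure $O(\ell^\kappa)$, which is the classical Carleson condition for $A^p_\kappa$.

(b) Let $p<p_\kappa$, and let $(s_j)$ be interpolating for $A^p_\kappa$ and contained in a rectangle $Q$ as in Proposition \ref{Plift}. The sequence is hyperbolically separated, so $\sum(\sigma_j-\half)^\kappa<\infty$. Given data $(c_j)$ of norm $1$, the open mapping theorem provides an interpolant $f$ with $\|f\|\lesssim1$. Take $F$ from Proposition \ref{Plift}. Then $f-F$ lies in a fixed compact subset of the space $A(Q)$ of continuous functions on $Q$ that are analytic inside.

Dirichlet polynomials are dense in $A(Q)$. Indeed, if a measure on $Q$ annihilates them, its Laplace transform has exponential type and vanishes at every $\log n$. So it vanishes identically, and the measure annihilates all polynomials in $s$.

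Hence, given $\eta>0$, there is a fixed finite set of Dirichlet polynomials that always contains some $P$ with $|f-F-P|\le\eta$ on $Q$. For small $\eta$, the function $F+P$ has bounded norm and interpolates $(c_j)$ up to an error of norm at most $1/2$. Iteration gives an exact solution.

Now let $p\ge p_\kappa$. For a large integer $K$, consider the points
\[
\half+K^{-k}+ijK^{1-k},\qquad k\ge1,\quad0\le j\le K^{k-1}.
\]
Their hyperbolic separation tends to infinity with $K$, so they form an interpolating sequence for $A^p_\kappa$ when $K$ is large \cite{Ro}. Suppose that they are also interpolating for $\Ap^p_w$, and put $\eps=K^{-k}$. Then some $F$ with $\|F\|_p\lesssim\eps^{(\kappa-1)/p}$ equals $1$ on the $k$-th row. The mean value property on disks of radius $\eps/2$ gives
\[
1\lesssim\frac1\eps\int_{\eps/2}^{3\eps/2}\int_{-1}^2|F(\half+x+it)|\,dt\,dx .
\]
By \eqref{little}, the right-hand side tends to $0$ as $k\to\infty$, a contradiction. \qed

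\section{Proof of Theorem \ref{T4}}

Put $\omega(\xi)=(1+|\xi|)^{-\alpha}$ and, for $X\ge0$,
\[
\nu=\sum_n\frac{w_n}{n\,\omega(\log n)}\delta_{\log n},\qquad\nu_X=\nu+1_{(-\infty,X)}\,d\xi .
\]
By the upper inequality in \eqref{cheb}, these measures are bounded on unit intervals. For a bounded open interval $J$, consider the inequality
\begin{equation}\label{samp}
\int_\R|\hat g|^2\omega\,d\xi\lesssim\int_\R|\hat g|^2\omega\,d\nu_X,\qquad g\in C_c^\infty(J).
\end{equation}
If $J$ is shrunk slightly, $\omega$ may be replaced in \eqref{samp} by $1$, and conversely (compare \cite[Proposition 1]{Ol}). To see this, take $\chi\in C_c^\infty$ with small support, apply the inequality to $\hat g(\xi)\hat\chi(\xi-x)$, multiply by $\omega(x)^{\mp1}$, and integrate in $x$.

We use the density theorems of Beurling and Landau (see \cite{Ja,La}). For a separated set $\Lambda\subset\R$, the inequality $\|g\|_2^2\lesssim\sum_\Lambda|\hat g(\lambda)|^2$ holds on $L^2(J)$ if the lower uniform density of $\Lambda$ exceeds $|J|/2\pi$, and only if it is at least $|J|/2\pi$.

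(a)$\Rightarrow$(b). Choose $\Lambda$ carried by $w$, with parameter $h$, and an open interval $J\supset I$ with $|J|<2\pi D^-(\Lambda)$. Add the points $-3h,-6h,\dots$ to $\Lambda$. The intervals $(\lambda-h,\lambda+h)$ have $\nu_0$-measure bounded below. Pick one point in each of them at random, according to the normalized restriction of $\nu_0$. The resulting set is separated and has lower uniform density $D^-(\Lambda)$. So it satisfies the sampling inequality, and for some fixed $C$ the constant is at most $C$ with probability at least $1/2$. Taking expectations gives $\|g\|_2^2\lesssim\int|\hat g|^2d\nu_0$. Hence \eqref{samp} holds with $X=0$ on a slightly smaller $J\supset I$.

Let $f\in D_\alpha$ be given by $\varphi$. By \eqref{samp} and the Riesz representation theorem,
\[
\int_0^\infty\varphi\,\hat g\,d\xi=\sum_n\frac{a_n}{\sqrt n}\hat g(\log n)+\int_{-\infty}^0\psi\,\hat g\,d\xi,\qquad g\in C_c^\infty(J),
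\]
with $\sum|a_n|^2/w_n+\int|\psi|^2/\omega\lesssim\|f\|^2$. Put $F=\sum a_nn^{-s}$. The function $\int_{-\infty}^0\psi(\xi)e^{-(s-1/2)\xi}d\xi$ is analytic for $\sigma<1/2$, and it has the same distributional boundary values on $1/2+iJ$ as $f-F$. So it continues $f-F$ analytically. Both functions are $O(\|f\|(1+|\sigma-\half|^{-N}))$ for some $N$. By subharmonicity of $\log|f-F|$, we also recover the bound $|f-F|\lesssim\|f\|$ of \cite{Ol} at a positive distance from $1/2+i(\R\setminus J)$.

(b)$\Rightarrow$(a). Let $U_k$ be the $1/k$-neighborhood of $1/2+iI$. The triples $(f,F,H)\in D_\alpha\oplus\Hp_w\oplus H^\infty(U_k)$ with $f-F=H$ on $U_k\cap\C_{1/2}$ form a Banach space. The projections of these spaces cover $D_\alpha$. By the Baire and open mapping theorems, there is one $k$ for which every $f$ has such a decomposition with $\|F\|+\|H\|_\infty\lesssim\|f\|$.

Take an open interval $J\supset I$ with $1/2+i\bar J\subset U_k$. Pair the boundary values of $f=F+H$ with $g\in C_c^\infty(J)$, and take the supremum over $\|f\|\le1$. All derivatives of $H$ are uniformly bounded near $1/2+i\bar J$, so we obtain
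\[
\int_0^\infty|\hat g|^2\omega\,d\xi\lesssim\int|\hat g|^2\omega\,d\nu+\int_\R|\hat g|^2\frac{\omega}{1+|\xi|}\,d\xi .
\]
For large $X$, the part of the last integral over $\xi>X$ is absorbed on the left, and \eqref{samp} follows. Thus $\|g\|_2^2\lesssim\int|\hat g|^2d\nu_X$ on a slightly smaller open $J\supset I$.

For small $h>0$, call $\xi$ heavy if $\nu_X(\xi-h,\xi+h)\ge h^2$. Let $\Lambda$ be a maximal $3h$-separated set of heavy points. The other points have $\nu_X$-measure $O(h)$ in each unit interval if they are not heavy, so these contribute $O(h)\|g\|_2^2$ to $\int|\hat g|^2d\nu_X$. A heavy point $\xi$ lies within $3h$ of some $\lambda\in\Lambda$, and then
\[
|\hat g(\xi)|^2\le2|\hat g(\lambda)|^2+6h\int_{\lambda-3h}^{\lambda+3h}|\hat g'|^2 .
\]
Hence $\|g\|_2^2\le C\sum_\Lambda|\hat g(\lambda)|^2+Ch\|g\|_2^2$, with $C$ independent of $h$. For small $h$, Landau's theorem shows that $\Lambda$ has lower uniform density at least $|J|/2\pi$. Since $\Lambda\cap(X+h,\infty)$ is carried by $w$, we get $2\pi\Delta(w)\ge|J|>|I|$. \qed

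\section{Further remarks}

\begin{proof}[Proof of Corollary \ref{Cor}]
(a) For the measure $m_q$ of Example \ref{Ex1}, Kulikov \cite{Ku} proved that $\|f\|_{L^{\kappa p}(m_q)}\le\|f\|_{H^p}$ on the disk. Iterating with Minkowski's inequality, as in \cite{Ba,BB}, gives $\|F\|_{\Ap^{\kappa p}_w}\le\|F\|_{\Hp^p}$. Now apply Theorem \ref{T1}.

(b) Proposition \ref{Pneg} applies to $\Hp^p$, with $\kappa=1$, for every $p>2$. We claim that
\[
\omega(\eps):=\sup_{\|F\|_p\le1}\eps\int_0^1|F'(\half+\eps+it)|\,dt\longrightarrow0\qquad(\eps\to0).
\]
Fix $K$ and put $u=\log(1/\eps)$. By Cauchy's formula and Proposition \ref{Pneg}, the parts $F^{[v]}$ with $v>u-K$ contribute
\[
\lesssim\sum_{v>u-K}\eta_{v-1}\exp(-\eps e^{v-1}/2)=o(1).
\]
The rest of $F$ is supported on $y$-smooth integers, where $\log y=e^{u-K}$. There are $\lesssim x^{1-1/(2\log y)}$ of these up to $x$ \cite[Chapter III.5]{Te}. So their sum of $(\log n)^2/n$ over any interval $(x,ex]$ is $\lesssim(\log y)^2$. By the dual Plancherel--P\'olya inequality, this part contributes $\lesssim\eps\log y\,\|F\|_2\le e^{-K}$. As $K$ is arbitrary, the claim follows.

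Choose $\eps_k\le4^{-k}$ with $\eps_{k+1}\le\eps_k/4$ and $\omega(\eps_k)\le4^{-k}$. Take the points $\half+\eps_k+ij2^k\eps_k$ with $k\ge1$ and $0\le j2^k\eps_k\le1$. They are separated. In a square of side $\ell\ge\eps_k$ based on the line $\sigma=1/2$, the $k$-th row contributes at most $2^{-k}\ell+\eps_k$ to the Blaschke sum. So the sequence is interpolating for $H^\infty$ by Carleson's theorem. If $F\in\Hp^p$ vanishes on it, then
\[
\int_0^1|F(\half+\eps_k+it)|\,dt\le2^k\omega(\eps_k)\|F\|_p\longrightarrow0 .
\]
Since $F(s)/s\in H^2(\C_{1/2})$, this forces $F=0$.
\end{proof}

Theorem \ref{T1} does not extend to all rotation invariant measures on the polydisk, so some structure beyond \eqref{cheb} is needed when $p\ne2$. Consider the norm
\[
\|F\|^p=\int_0^{1/4}\|F(\cdot+\delta)\|_{\Hp^p}^p\,\delta^{\kappa-2}\,d\delta ,
\]
for which $w_n\simeq(1+\log n)^{\kappa-1}$. Let $1\le p<2$ and $F=\sum_{n\le x}n^{-s}$. Harper's estimate $\|F\|_{\Hp^p}=o(\sqrt x)$ \cite{Ha} and partial summation give $\|F(\cdot+\delta)\|_{\Hp^p}=o(x^{1/2-\delta})$, uniformly for $\delta\le1/4$. But $|F(\half+\delta+it)|\simeq x^{1/2-\delta}$ for $|t|\le1$. So \eqref{emb} fails for this norm.

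We have not described the bounded zero sequences of $\Ap^p_w$. Theorem \ref{T1} shows that they are zero sequences for $A^p_\kappa$, and it is natural to ask whether the converse holds exactly when $p<p_\kappa$.

\end{document}
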